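\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,lmodern,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\ehk}{\operatorname{e_{HK}}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\HH}{\operatorname{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
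\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Squares of closed ideals and F-regular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an analytically normal local domain $(R,\m)$ of prime characteristic is weakly F-regular if and only if the square of every tightly closed $\m$-primary ideal is tightly closed. This is the tight closure form of Cutkosky's theorem on rational surface singularities, and it answers a question of De Stefani and Smirnov. It follows from a result valid in every characteristic: for any closure operation with a test element, and for integral closure in dimension at least three, every $\m$-primary ideal is a colon of the square of a closed ideal.
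\end{abstract}
\maketitle

\section{Introduction}

Zariski proved that, in a two-dimensional regular local ring, a product of integrally closed ideals is again integrally closed \cite[Appendix~5]{ZS}. Lipman extended this to rational surface singularities \cite[Theorem~7.1]{Lipman}. Cutkosky then showed that the property singles out this class, and that squares are enough to test it.

\begin{theorem}[{\cite[Theorem 1]{Cutkosky}}]\label{thm Cutkosky}
A two-dimensional analytically normal local domain $(R,\m)$ with algebraically closed residue field has a rational singularity if and only if $I^2$ is integrally closed for every integrally closed $\m$-primary ideal $I$.
\end{theorem}

Zariski's theorem fails in regular local rings of dimension three, as Huneke showed \cite{Huneke86}. One may still hope to recover a product theorem, and with it an ideal-theoretic description of good singularities, by passing to a smaller closure operation. De Stefani and Smirnov took up this problem for tight closure. Their paper contains two results in this direction; the second rests on an argument of Brenner, Huneke, Mukundan and Verma.

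\begin{theorem}[{\cite[Theorem 3.9 and Corollary 3.11]{DS}}]\label{thm DS}
Suppose that $(R,\m)$ is an excellent normal local domain of characteristic $p>0$, and that $R$ is F-injective.
\begin{enumerate}
\item F-rationality of $R$ is equivalent to $(\q_1\q_2)^*=\q_1^*\q_2^*$ for all nested parameter ideals $\q_1\subseteq \q_2$.
\item Weak F-regularity of $R$ is equivalent to $(IJ)^*=I^*J^*$ for all $\m$-primary ideals $I,J$.
\end{enumerate}
\end{theorem}

The condition that matches Theorem~\ref{thm Cutkosky}, namely $(I^2)^*=(I^*)^2$, was left open. De Stefani and Smirnov asked whether it characterizes F-rationality among F-injective surfaces \cite[Question~4.3]{DS}. We determine its meaning in every dimension, assuming neither F-injectivity nor excellence.

\begin{theoremx}[see Corollary~\ref{cor tight}]\label{THMA}
For an analytically normal local domain $(R,\m)$ of characteristic $p>0$, the following are equivalent:
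\begin{enumerate}
\item $R$ is weakly F-regular;
\item $(I^2)^*=(I^*)^2$ for every $\m$-primary ideal $I$;
\item $(IJ)^*=I^*J^*$ for all ideals $I,J$.
\end{enumerate}
More precisely, the test ideal of $R$ is the common annihilator of the modules $(I^2)^*/(I^*)^2$, where $I$ ranges over the $\m$-primary ideals.
\end{theoremx}

Since there are F-rational surface singularities that are not weakly F-regular, the question has a negative answer. The reason behind Theorem~\ref{THMA} has nothing to do with the Frobenius map. Our main theorem concerns arbitrary closure operations in arbitrary characteristic; the terminology is explained in Section~\ref{sec background}.

\begin{theoremx}[see Theorems~\ref{thm test element} and~\ref{thm dim three}]\label{THMB}
Let $(R,\m)$ be an analytically normal local domain of dimension $d\geq 2$, and let $\cl$ be a closure operation on its ideals. Assume one of the following:
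\begin{enumerate}
\item $\cl$ has a formal test element;
\item $d\geq 3$ and $\cl$ is contained in integral closure.
\end{enumerate}
Then every $\m$-primary ideal of $R$ has the form $I^2:u$, where $u\in R$ and $I$ is a closed $\m$-primary ideal. In particular, if the squares of closed $\m$-primary ideals are closed, then every ideal is closed.
\end{theoremx}

Thus the theorems of Zariski and Lipman are isolated. Below integral closure, a nontrivial operation can satisfy a product theorem only on a surface, and only if it has no test element. We do not classify the operations in this remaining case. Everywhere else, the product property characterizes the rings on which the operation is trivial. Besides weakly F-regular rings, this describes the F-pure rings and, in every characteristic, the splinters among analytically normal domains (Corollary~\ref{cor splinter}). For integral closure itself, we find that in any analytically normal domain of dimension at least three \emph{every} module of finite length embeds in $\overline{I^2}/I^2$ for some integrally closed ideal $I$ (Corollary~\ref{cor modules}).

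Our last result explains why the parameter ideals in Theorem~\ref{thm DS} have to be nested. Pham Hung Quy asked whether a product of two parameter ideals in an F-rational ring is tightly closed, and a counterexample appears in \cite[Example~4.2]{DS}. We find exactly when the answer is yes.

\begin{theoremx}[see Corollaries~\ref{cor Quy} and~\ref{cor signature}]\label{THMC}
Let $R$ be an analytically normal Cohen--Macaulay local domain of characteristic $p>0$. All products of two parameter ideals are tightly closed if and only if $R$ is weakly F-regular. If $R$ is F-finite, such products also compute its F-signature.
\end{theoremx}

The proofs owe one idea to Brenner, Huneke, Mukundan and Verma: a sum of ideals can be recovered as a colon of a product \cite[proof of Theorem~3.10]{DS}. They apply it to parameter ideals that are already known to be closed. In Theorem~\ref{THMB} no parameter ideal needs to be closed, and the work lies in controlling the closure of the ideals we construct. We use the Huneke--Itoh intersection theorem for this in case (1). In case (2) we use a local Bertini theorem, together with ideals modeled on Schwartau's liaison addition \cite{Schwartau}.

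\section{Background}\label{sec background}

All local rings $(R,\m)$ are Noetherian, and $d=\dim R$. We call $R$ analytically normal if $\wR$ is a normal domain; every excellent normal local domain has this property. A parameter ideal is an ideal generated by part of a system of parameters.

\begin{definition}
A \emph{closure operation} on $R$ assigns to each ideal $I$ an ideal $I^\cl$ in such a way that $I\subseteq I^\cl=(I^\cl)^\cl$, inclusions are preserved, and $rI^\cl\subseteq (rI)^\cl$ for all $r\in R$. An ideal is \emph{closed} if $I^\cl=I$. The \emph{test ideal} of $\cl$ is
\[
\tau_\cl=\bigcap_K (K:K^\cl),
\]
where $K$ ranges over the $\m$-primary ideals. If $\wR$ is a domain, a \emph{formal test element} is a nonzero $x\in\wR$ such that $xK^\cl\subseteq K\wR$ for every $\m$-primary ideal $K$.
\end{definition}

These are the semiprime operations of \cite{Epstein}. The axioms give $I^\cl J^\cl\subseteq (IJ)^\cl$, and hence $(IJ)^\cl=(I^\cl J^\cl)^\cl$. So the identity $(I^2)^\cl=(I^\cl)^2$ says precisely that the square of $I^\cl$ is closed. By Krull's intersection theorem, $\tau_\cl I^\cl\subseteq I$ for every ideal $I$. In particular, $\tau_\cl=R$ if and only if all ideals are closed.

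A formal test element $x$ forces $K^\cl\subseteq \overline{K}$ for $\m$-primary $K$. Indeed, if $z\in K^\cl$, then $xz^n\in K^n\wR$ for all $n$, so $z\in \overline{K\wR}\cap R=\overline K$.

\begin{example}\label{ex closures}
Suppose that $\wR$ is a domain. The following operations have formal test elements.
\begin{enumerate}
\item Tight closure and Frobenius closure in characteristic $p>0$. We have $K^F\subseteq K^*\subseteq (K\wR)^*$, and $\wR$ has a test element by \cite[Theorem~6.1]{HH94}.
\item The operation $I\mapsto IS\cap R$, if the $R$-algebra $S$ maps to an $\wR$-algebra $B$ with $\HH^d_\m(B)\neq0$. By \cite[Section~2]{Solid} there is an $\wR$-linear map $\phi\colon B\to\wR$ with $\phi(1)\ne0$, and $\phi(1)$ is a formal test element. This covers big Cohen--Macaulay $\wR$-algebras. It also covers plus closure in every characteristic, since $R^+$ maps to $\wR^+$, and $\HH^d_\m(\wR^+)\ne0$ by the direct summand theorem \cite{Andre}.
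\end{enumerate}
\end{example}

The next lemma is the link between colon ideals and product theorems.

\begin{lemma}\label{lem colon}
If $K=\fa:u$, then $\fa:\fa^\cl\subseteq K:K^\cl$. In particular, $K$ is closed whenever $\fa$ is.
\end{lemma}
\begin{proof}
We have $uK^\cl\subseteq (uK)^\cl\subseteq \fa^\cl$. So $t\fa^\cl\subseteq\fa$ implies $tK^\cl\subseteq \fa:u=K$.
\end{proof}

\begin{remark}\label{rmk completion}
Extension to $\wR$ is a bijection on $\m$-primary ideals. It respects products, colons, integral closures and minimal numbers of generators. If $\fa$ is $\m$-primary and $u\in\wR$, then $\fa\wR:u$ is unchanged when $u$ is replaced by an element of $R$ in the same class modulo $\fa\wR$. Hence a presentation $K=\fa:u$ with $\fa$ an $\m$-primary ideal can be constructed over $\wR$.
\end{remark}

Over a complete ring we will repeatedly make the following approximations.

\begin{lemma}\label{lem approx}
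Let $R$ be complete, let $\fa$ be an ideal, let $x\in R$, and let $K$ be an ideal containing a power of $\m$. Put $\fa_t=\fa+\m^t$. For all $t\gg0$,
\[
\fa_t:x\subseteq(\fa:x)+K,\qquad \overline{\fa_t}\subseteq\overline{\fa}+K,\qquad
\overline{\fa_t}\cap(\fa_t:x)\subseteq\big(\overline\fa\cap(\fa:x)\big)+K.
\]
\end{lemma}
\begin{proof}
The three left-hand sides form descending chains. Their intersections are $\fa:x$, $\overline\fa$ and $\overline\fa\cap(\fa:x)$, by Krull's intersection theorem and \cite[Corollary~6.8.5]{HS}. Apply Chevalley's theorem modulo each intersection.
\end{proof}

If $a,b$ is a regular sequence, then $(a,b)^D/(a,b)^{D+1}$ is free over $R/(a,b)$ on the monomials of degree $D$. Thus
\begin{equation}\label{eq coefficients}
\sum_{i=0}^D c_ia^ib^{D-i}=\sum_{i=0}^D c'_ia^ib^{D-i}\quad\Longrightarrow\quad c_i-c_i'\in(a,b)\ \text{ for all } i.
\end{equation}
We refer to this as \emph{comparing coefficients}. Finally, we need the Huneke--Itoh theorem, in the generality proved by Itoh.

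\begin{theorem}[{\cite{Huneke87}, \cite[Theorem~1]{Itoh}}]\label{thm Itoh}
If an ideal $\fr$ of a Noetherian ring is generated by a regular sequence, then $\fr^k\cap\overline{\fr^{k+1}}=\overline\fr\,\fr^k$ for all $k\geq1$.
\end{theorem}

\section{Squares of closed ideals}\label{sec test}

We begin with a statement in which no closure operation appears. It realizes a given ideal as a colon of a square, with enough room that taking a closure cannot spoil the result.

\begin{proposition}\label{prop robust}
Let $(R,\m)$ be a complete normal local domain with $d\geq2$, let $0\neq x\in\m$, and let $K$ be an $\m$-primary ideal. There are an $\m$-primary ideal $J$ and an element $u$ such that
\[
I^2:u=K\qquad\text{for every ideal $I$ with }\ J\subseteq I\subseteq\overline J\cap(J:x).
\]
\end{proposition}
\begin{proof}
The associated primes of $(x)$ have height one. By prime avoidance, $K$ has generators $f_0,\ldots,f_{s-1}$ lying in none of them. Each pair $x,f_i$ is then a regular sequence, so $(f_i):x=(f_i)$. By Lemma~\ref{lem approx} we can fix $n\geq 1$ such that
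\begin{equation}\label{eq choice n}
\big((f_i)+\m^n\big):x\subseteq K\ \text{ for all } i,\qquad\text{and}\qquad (x^2K+\m^n):x^2=K.
\end{equation}
Since $R$ is normal, $(x)$ is integrally closed. By the same lemma, a sufficiently high power $y$ of $f_0$ satisfies
\begin{equation}\label{eq choice y}
\overline{\fr}\subseteq (x)+\m^n,\qquad\text{where } \fr=(x,y).
\end{equation}
Set $X=x^n$, $Y=y^n$ and $D=2s-1$, and write $w_i=X^iY^{D-i}$ for $0\leq i\leq D$. We define
\[
J_0=(f_0w_0,\ldots,f_{s-1}w_{s-1},\,w_s,\ldots,w_D),\qquad I_0=\overline{J_0}\cap(J_0:x),\qquad u=X^DY^D.
\]
For $i<s$ we have $D-i\geq s$, so $f_iu=(f_iw_i)w_{D-i}\in J_0^2$. Hence $K\subseteq J_0^2:u$.

We claim that
\begin{equation}\label{eq I0}
xI_0\subseteq\sum_{i<s}(xK+\m^n)\,w_i+\sum_{i\geq s}(xR+\m^n)\,w_i.
\end{equation}
Take $z\in I_0$ and write $xz=\sum_i c_iw_i$, with $c_i\in(f_i)$ for $i<s$. The $w_i$ are distinct monomials of degree $nD$ in the regular sequence $x,y$. In particular, $z\in\overline{J_0}\subseteq\overline{\fr^{nD}}$, and Theorem~\ref{thm Itoh} gives
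\[
xz\in\fr^{nD}\cap\overline{\fr^{nD+1}}=\overline\fr\,\fr^{nD}.
\]
Comparing coefficients with respect to $x,y$, we obtain $c_i\in\overline\fr$ for all $i$. By \eqref{eq choice y} we may write $c_i=xr_i+\mu_i$ with $\mu_i\in\m^n$. If $i<s$, then $xr_i\in(f_i)+\m^n$, and so $r_i\in K$ by \eqref{eq choice n}. This proves \eqref{eq I0}.

Now suppose that $ru\in I_0^2$, so that $x^2ru\in(xI_0)^2$. A product $w_iw_j$ is the monomial $u$ exactly when $i+j=D$, and then one of $i,j$ is less than $s$. We square \eqref{eq I0} and compare the coefficients of $u$ with respect to $X,Y$, which gives
\[
x^2r\in x^2K+\m^n+(X,Y)=x^2K+\m^n.
\]
Thus $r\in K$ by \eqref{eq choice n}. We have shown that $J_0^2:u=I_0^2:u=K$.

It remains to make the ideal $\m$-primary. By Lemma~\ref{lem approx}, choose $t$ with $(I_0^2+\m^t):u=K$, and then $t'$ such that $J=J_0+\m^{t'}$ satisfies $\overline J\cap(J:x)\subseteq I_0+\m^t$. For every $I$ as in the statement,
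\[
K=J_0^2:u\subseteq I^2:u\subseteq (I_0^2+\m^t):u=K.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm test element}
Let $(R,\m)$ be an analytically normal local domain with $d\geq2$, and let $\cl$ be a closure operation with a formal test element. Every $\m$-primary ideal $K$ equals $I^2:u$ for some closed $\m$-primary ideal $I$ and some $u\in R$. Consequently,
\[
\tau_\cl=\bigcap_I\big((I^\cl)^2:(I^2)^\cl\big),
\]
where $I$ ranges over the $\m$-primary ideals.
\end{theorem}
\begin{proof}
Let $x$ be a formal test element; after multiplying by a nonzero element of $\m$, we may assume that it is not a unit. Apply Proposition~\ref{prop robust} to $x$ and $K\wR$, and write the resulting ideal as $J\wR$ with $J\subseteq R$ an $\m$-primary ideal. The closed ideal $I=J^\cl$ satisfies $J\subseteq I\subseteq \overline J$ and $xI\subseteq J\wR$. Therefore $I^2\wR:u=K\wR$, and we may take $u\in R$ by Remark~\ref{rmk completion}.

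As $(I^2)^\cl$ is the closure of $(I^\cl)^2$, the test ideal lies in the displayed intersection. The opposite inclusion follows from the first assertion and Lemma~\ref{lem colon}.
\end{proof}

\begin{corollary}\label{cor tight}
Theorem~\ref{THMA} holds.
\end{corollary}
\begin{proof}
If $d\leq1$, then $R$ is regular and every ideal is tightly closed. For $d\geq2$, the description of the test ideal follows from Theorem~\ref{thm test element} and Example~\ref{ex closures}(1). It shows that (2) implies (1). The implications (1)$\Rightarrow$(3)$\Rightarrow$(2) are immediate.
\end{proof}

\begin{remark}
There are two-dimensional excellent F-rational local rings that are not F-pure, and hence not weakly F-regular; see \cite{Watanabe}, or localize the ring of \cite[Example~4.2]{DS} at its homogeneous maximal ideal. Such a ring is F-injective and analytically normal, and by Theorem~\ref{THMA} it has an $\m$-primary ideal $I$ with $(I^2)^*\neq(I^*)^2$. This answers \cite[Question~4.3]{DS}.
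\end{remark}

For the next corollary we recall two results of Hochster \cite{Hochster77}. A local ring of depth at least two has irreducible $\m$-primary ideals inside every power of $\m$. Moreover, a ring map out of such a ring is pure as soon as every ideal is contracted.

\begin{corollary}\label{cor splinter}
Let $(R,\m)$ be an analytically normal local domain with $d\geq 2$.
\begin{enumerate}
\item In any characteristic, $R$ is a splinter if and only if the square of every plus closed $\m$-primary ideal is plus closed.
\item In characteristic $p>0$, $R$ is F-pure if and only if the square of every Frobenius closed $\m$-primary ideal is Frobenius closed.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm test element} and Example~\ref{ex closures}, each condition on squares is equivalent to all ideals being closed. By Hochster's theorem, the latter means that $R\to R^+$, respectively the Frobenius map, is pure. Finally, a pure module-finite extension splits.
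\end{proof}

\section{Squares of integrally closed ideals in higher dimension}\label{sec three}

Integral closure has no test element when $d\geq2$, so Section~\ref{sec test} does not apply to it. The substitute we use is that, once $d\geq3$, a general ideal generated by two elements is radical up to a uniformly annihilated error. Until the statement of Theorem~\ref{thm dim three}, $(R,\m)$ is a complete normal local domain with $d\geq3$.

By a \emph{curve} we mean a prime $\gamma$ with $\dim R/\gamma=1$. A set $\Gamma$ of curves \emph{detects} an ideal $P$ if every $r\in R$ whose image in $R/\gamma$ is integral over $P(R/\gamma)$ for all $\gamma\in\Gamma$ belongs to $P$.

\begin{lemma}\label{lem curves}
Let $P$ be an integrally closed ideal containing a power of $\m$, and let $0\neq h\in\m$. Then $P$ is detected by a finite set of curves, none of which contains $h$.
\end{lemma}
\begin{proof}
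As $R/P$ has finite length, it is enough to find, for each $z\notin P$, a curve $\gamma\not\ni h$ such that $z$ is not integral over $P$ modulo $\gamma$. There is a discrete valuation ring $V$ birationally dominating $R$ with $PV\subseteq z\m_V$ \cite[Theorem~6.8.3]{HS}. Let $S$ be the localization of $R[P/z]$ at the center of $V$. Its maximal ideal contains $\m$ and $P/z$, so its residue field is $R/\m$.

Choose a prime $\mathfrak P$ of $S$ with $\dim S/\mathfrak P=1$ and $hz\notin\mathfrak P$, and put $\gamma=\mathfrak P\cap R$. The local domain $T=S/\mathfrak P$ dominates $R/\gamma$ and is essentially of finite type over it, with the same fraction field and residue field. The dimension formula gives $\dim R/\gamma=1$. Since $PT\subseteq z\m_T$ and $z\neq0$ in $T$, the element $z$ is not integral over $PT$.
\end{proof}

We will use the local Bertini theorem of Flenner and Trivedi in the following form \cite[Satz~2.1]{Flenner}, \cite{Trivedi}. Let $\fa$ be a proper ideal of a Noetherian local ring, and let $\p_1,\ldots,\p_k$ be primes not containing $\fa$. Then there is $a\in\fa$ that lies in no $\p_i$ and satisfies $a\notin\p^{(2)}$ for every prime $\p\not\supseteq\fa$.

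Call a regular sequence $a,b$ \emph{generically reduced} if $(a,b)R_\p=\p R_\p$ for every minimal prime $\p$ of $(a,b)$.

\begin{lemma}\label{lem Bertini}
Let $\Gamma$ and $\Gamma'$ be disjoint finite sets of curves, and let $N\geq1$. There is a generically reduced regular sequence $a,b\in\m^N$ such that
\[
b\in\gamma,\ a\notin\gamma\ \text{ for }\gamma\in\Gamma,\qquad\qquad a\in\gamma',\ b\notin\gamma'\ \text{ for }\gamma'\in\Gamma'.
\]
\end{lemma}
\begin{proof}
Let $\fa=\m^N\cap\bigcap_{\gamma'\in\Gamma'}\gamma'$ and $\fb=\m^N\cap\bigcap_{\gamma\in\Gamma}\gamma$. The Bertini theorem gives a nonzero $a\in\fa$ that lies in no member of $\Gamma$, and such that $a\notin\p^{(2)}$ for all $\p\notin\Gamma'\cup\{\m\}$. The image of $\fb$ in $R/(a)$ is then primary to the maximal ideal.

Consider the minimal primes of $(a)$, the members of $\Gamma'$, and the height two primes $\p\ni a$ at which $R$ is singular. There are finitely many of these, because the singular locus is closed of codimension at least two. None of them is $\m$, because $d\geq3$. The Bertini theorem for $R/(a)$ gives $b\in\fb$ outside all of them, whose image lies in the symbolic square of no nonmaximal prime of $R/(a)$.

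Since $(a)$ has no embedded primes, $a,b$ is a regular sequence. A minimal prime $\p$ of $(a,b)$ has height two and contains $b$, so $\p\notin\Gamma'\cup\{\m\}$ and $R_\p$ is regular. Hence $R_\p/(a)$ is a discrete valuation ring, and $b$ is a uniformizer of it.
\end{proof}

\begin{lemma}\label{lem uniform}
There is a regular sequence $x,y\in\m$ such that $(x,y)\sqrt{(a,b)}\subseteq(a,b)$ for every generically reduced regular sequence $a,b$.
\end{lemma}
\begin{proof}
Let $\fc=\prod_{i<d}\Ann\HH^i_\m(R)$. By a theorem of Roberts and Schenzel \cite[Section~8.1]{BH}, the ideal $\fc$ annihilates $((a,b):t)/(a,b)$ whenever $a,b,t$ is part of a system of parameters. By local duality, $\fc$ is contained in no prime at which the domain $R$ is Cohen--Macaulay. As $R$ is normal, $\fc\cap\m$ therefore contains a regular sequence $x,y$.

Let $a,b$ be generically reduced and let $z\in\sqrt{(a,b)}$. Neither $(a,b):z$ nor $\m$ lies in a minimal prime of $(a,b)$. So there is $t\in(a,b):z$ such that $a,b,t$ is part of a system of parameters, and thus $\fc z\subseteq(a,b)$.
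\end{proof}

The following proposition turns a sum of two products into a colon of a single product.

\begin{proposition}\label{prop addition}
Let $P_1,P_2,Q_1,Q_2$ be integrally closed ideals, each containing a power of $\m$; the unit ideal is allowed. There are integrally closed $\m$-primary ideals $I_1,I_2$ and an element $v$ such that
\[
I_1I_2:v=P_1Q_2+P_2Q_1.
\]
If $P_1=P_2$ and $Q_1=Q_2$, we can take $I_1=I_2$.
\end{proposition}
\begin{proof}
Put $L=P_1Q_2+P_2Q_1$, and let $x,y$ be as in Lemma~\ref{lem uniform}. By Lemma~\ref{lem curves}, there is a finite set $\Gamma$ of curves not containing $x$ that detects $P_1$ and $P_2$. Let $h$ be a nonzero multiple of $x$ lying in every member of $\Gamma$, and choose a finite set $\Gamma'$ of curves not containing $h$ that detects $Q_1$ and $Q_2$. Then $\Gamma\cap\Gamma'=\emptyset$, and no curve in either set contains $x$.

The ideals $xP_i+\gamma$ for $\gamma\in\Gamma$, and $xQ_i+\gamma'$ for $\gamma'\in\Gamma'$, are $\m$-primary. Choose $n$ so that all of them contain $\m^n$ and, by Lemma~\ref{lem approx}, so that
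\begin{equation}\label{eq L}
(x^2L+\m^n):x^2=L.
\end{equation}
Since $(x):y=(x)$, we can next choose $N\geq n$ with
\begin{equation}\label{eq N}
\big((x)+\m^N\big):y\subseteq(x)+\m^n.
\end{equation}
Let $a,b\in\m^N$ be given by Lemma~\ref{lem Bertini}, and set $\fa_i=\overline{aP_i+bQ_i}$. We claim that
\begin{equation}\label{eq ai}
x\fa_i\subseteq(xP_i+\m^n)\,a+(xQ_i+\m^n)\,b.
\end{equation}
Let $z\in\fa_i$. Then $z\in\sqrt{(a,b)}$, so we may write
\[
xz=\alpha a+\beta b,\qquad yz=\alpha'a+\beta'b.
\]
Comparing coefficients in the two resulting expressions for $xyz$ shows that $y\alpha$ and $y\beta$ belong to $(x)+(a,b)\subseteq(x)+\m^N$. By \eqref{eq N}, we have $\alpha=xr+\mu$ and $\beta=xs+\nu$ with $\mu,\nu\in\m^n$.

Fix $\gamma\in\Gamma$ and work in the domain $R/\gamma$, where $b=0$ while $a$ and $x$ are nonzero. There $\alpha a=xz$ is integral over $xaP_i$, so $\alpha$ is integral over $xP_i$. Since $\mu\in xP_i+\gamma$, the element $xr$ is integral over $xP_i$, and so $r$ is integral over $P_i$. This holds for every $\gamma\in\Gamma$, whence $r\in P_i$. The same argument with $\Gamma'$ gives $s\in Q_i$, and \eqref{eq ai} follows.

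Suppose now that $r'ab\in\fa_1\fa_2$. We multiply by $x^2$, use \eqref{eq ai}, and compare the coefficients of $ab$. This yields $x^2r'\in x^2L+\m^n+(a,b)=x^2L+\m^n$, so $r'\in L$ by \eqref{eq L}. As $abL\subseteq\fa_1\fa_2$, we conclude that $\fa_1\fa_2:ab=L$.

Finally, by Lemma~\ref{lem approx}, choose $t$ with $(\fa_1\fa_2+\m^t):ab=L$, and then $t'$ such that $I_i=\overline{\fa_i+\m^{t'}}\subseteq\fa_i+\m^t$ for $i=1,2$. These ideals and $v=ab$ have the required properties.
\end{proof}

\begin{theorem}\label{thm dim three}
Let $(R,\m)$ be an analytically normal local domain with $d\geq3$. Every $\m$-primary ideal $K$ equals $I^2:u$ for some integrally closed $\m$-primary ideal $I$ and some $u\in R$.
\end{theorem}
\begin{proof}
We may assume that $R$ is complete, by Remark~\ref{rmk completion}. Lemma~\ref{lem approx} with $\fa=0$ gives an integrally closed $\m$-primary ideal $K_0\subseteq K$. Write $K=K_0+(f_1,\ldots,f_s)$ and put $K_j=K_0+(f_1,\ldots,f_j)$. We show by induction on $j$ that $K_j=PP':u$ for some $u\in R$ and some integrally closed ideals $P,P'$ containing a power of $\m$.

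For $j=0$, take $P=K_0$, $P'=R$ and $u=1$. Assume that $K_{j-1}=PP':u$. The ideal $(uf_j)$ is integrally closed, so for $t\gg0$ the ideal $Q=\overline{(uf_j)+\m^t}$ lies in $(uf_j)+PP'$. Hence
\[
(PP'+Q):u=\big(PP'+(uf_j)\big):u=K_{j-1}+(f_j)=K_j.
\]
Proposition~\ref{prop addition}, with $(P_1,P_2,Q_1,Q_2)=(P,R,Q,P')$, gives $PP'+Q=I_1I_2:v$. Thus $K_j=I_1I_2:uv$, which completes the induction.

We now have $K=PP':u$. One more application of Proposition~\ref{prop addition}, with $P_1=P_2=P$ and $Q_1=Q_2=P'$, gives $PP'=I^2:v$. Therefore $K=I^2:uv$.
\end{proof}

An integrally closed ideal is closed for every operation contained in integral closure. So Theorem~\ref{thm dim three} and Lemma~\ref{lem colon} give the remaining case of Theorem~\ref{THMB}. The formula for $\tau_\cl$ in Theorem~\ref{thm test element} also holds in this case, with the same proof.

\begin{corollary}\label{cor modules}
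Let $(R,\m)$ be an analytically normal local domain with $d\geq3$.
\begin{enumerate}
\item Every $R$-module of finite length is isomorphic to a submodule of $\overline{I^2}/I^2$ for some integrally closed $\m$-primary ideal $I$.
\item A ring map $R\to S$ is pure if and only if $I^2S\cap R=I^2$ for every integrally closed $\m$-primary ideal $I$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A module $M$ of finite length is killed by an irreducible $\m$-primary ideal $K$, so it embeds in $(R/K)^r$ for some $r$. Let $\q=(X,Y)\subseteq K$ be generated by a regular sequence, and set
\[
K'=(X^{r+1},Y^{r+1})+K\q^{r+1}+\m^t.
\]
For $t\gg0$ the Artin--Rees lemma gives $\m^t\cap\q^{r+1}\subseteq K\q^{r+1}$. Comparing coefficients, we see that the image of $\q^{r+1}$ in $R/K'$ is isomorphic to $(R/K)^r$. This image lies in $\overline{K'}/K'$. By Theorem~\ref{thm dim three} we can write $K'=I^2:u$, and multiplication by $u$ embeds $\overline{K'}/K'$ in $\overline{I^2}/I^2$.

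(2) A colon of a contracted ideal is contracted. If the squares are contracted, then so are all $\m$-primary ideals by Theorem~\ref{thm dim three}, and hence all ideals. Purity follows from \cite{Hochster77}. The converse is clear.
\end{proof}

In particular, the dimension hypothesis in Theorem~\ref{thm Cutkosky} becomes part of the conclusion. An analytically normal local domain with $d\geq2$ and algebraically closed residue field has integrally closed squares of integrally closed $\m$-primary ideals if and only if it is a rational \emph{surface} singularity.

\section{Products of two parameter ideals}

We now turn to Quy's question. The argument uses the fact that a canonical ideal is generated by two elements in codimension one. The use of canonical ideals to test F-regularity is standard; see for instance \cite{Williams}.

\begin{theorem}\label{thm parameter}
Let $(R,\m)$ be an analytically normal Cohen--Macaulay local domain with $d\geq2$, and let $K$ be an irreducible $\m$-primary ideal. There are $\m$-primary parameter ideals $\q_1,\q_2$ and elements $u,u'\in R$ such that $\q_1+\q_2$ is generated by $d+1$ elements and
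\[
K=(\q_1+\q_2):u=\q_1\q_2:u'.
\]
\end{theorem}
\begin{proof}
By Remark~\ref{rmk completion} we may assume that $R$ is complete. Choose an ideal $\omega\subseteq K$ isomorphic to the canonical module. The ring $R/\omega$ is Gorenstein of dimension $d-1$ \cite[Proposition~3.3.18]{BH}. Since $R/K$ is an $R/\omega$-module with simple socle, some element of $\HH^{d-1}_\m(R/\omega)$ has annihilator exactly $K$.

Take $0\ne a\in\omega$. The localization of $R$ at the complement of the minimal primes of $(a)$ is a principal ideal domain, so some $b\in\omega$ generates $\omega$ at each of these primes. Then $\omega/(a,b)$ has dimension at most $d-2$. Let $x_2,\ldots,x_d$ be a system of parameters of $R/(ab)$. We obtain
\[
\HH^{d-1}_\m(R/\omega)\cong\HH^{d-1}_\m(R/(a,b))=\varinjlim_t R/(a,b,x_2^t,\ldots,x_d^t).
\]
Represent our element by the class of some $u\in R$ at a stage $t$ of this system. As $K$ is finitely generated, we may take $t$ so large that $K$ kills this class. Its annihilator is then exactly $K$. In other words, $K=(\q_1+\q_2):u$, where
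\[
\q_1=(a,x_2^t,\ldots,x_d^t),\qquad \q_2=(b,x_2^t,\ldots,x_d^t).
\]

The last step is the computation from \cite[proof of Theorem~3.10]{DS}. The element $y=x_2^t$ lies in $\q_1\cap\q_2$, so $\q_1+\q_2\subseteq\q_1\q_2:y$. Conversely, if $ry\in\q_1\q_2$, then $ry$ is a combination of the generators of $\q_1$ with coefficients in $\q_2$. These generators form a regular sequence that includes $y$, so $r\in\q_1+\q_2$. Thus $K=\q_1\q_2:uy$.
\end{proof}

\begin{corollary}\label{cor Quy}
For an analytically normal Cohen--Macaulay local domain $(R,\m)$ of characteristic $p>0$, the following are equivalent:
\begin{enumerate}
\item $R$ is weakly F-regular;
\item every product of two $\m$-primary parameter ideals is tightly closed;
\item every $\m$-primary ideal generated by $d+1$ elements is tightly closed.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $d\geq2$. By Theorem~\ref{thm parameter} and Lemma~\ref{lem colon}, either (2) or (3) implies that irreducible $\m$-primary ideals are tightly closed. Every proper ideal is an intersection of such ideals.
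\end{proof}

The corollary applies to every excellent F-rational local ring. It follows that deleting the word ``nested'' from Theorem~\ref{thm DS}(1) turns it into a characterization of weak F-regularity.

There is also a numerical version. For an $\m$-primary ideal $\fa$ of a local ring of characteristic $p>0$, put
\[
\delta(\fa)=\inf\{\ehk(\fa)-\ehk(\fa+(z))\mid \fa:z=\m\}.
\]
The infimum of $\delta$ over $\m$-primary parameter ideals is the F-rational signature of Hochster and Yao \cite{HY}. If $R$ is F-finite, Polstra and Tucker proved that the infimum over all $\m$-primary ideals is the F-signature $s(R)$ \cite[Theorem~A]{PT}.

\begin{corollary}\label{cor signature}
Let $(R,\m)$ be an F-finite normal local domain with $d\geq2$. Then $s(R)=\inf\delta(I^2)$, where $I$ ranges over the tightly closed $\m$-primary ideals. If $R$ is Cohen--Macaulay, then also $s(R)=\inf\delta(\q_1\q_2)$, where $\q_1,\q_2$ range over the $\m$-primary parameter ideals.
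\end{corollary}
\begin{proof}
The ring $R$ is excellent, hence analytically normal. Let $K$ be $\m$-primary with $K:z=\m$, and enlarge $K$ to an irreducible ideal $K'$ not containing $z$. By Theorem~\ref{thm test element} or Theorem~\ref{thm parameter}, we have $K'=\fa:u$ for an ideal $\fa$ of the required form. Then $\fa:uz=\m$, and $K^{[q]}:z^q\subseteq\fa^{[q]}:(uz)^q$ for all $q=p^e$. Therefore
\[
\delta(\fa)\leq\lim_{q\to\infty}\frac{\ell\big(R/(\fa^{[q]}:(uz)^q)\big)}{q^d}\leq\lim_{q\to\infty}\frac{\ell\big(R/(K^{[q]}:z^q)\big)}{q^d}=\ehk(K)-\ehk(K+(z)).
\]
Both formulas now follow from the theorem of Polstra and Tucker.
\end{proof}

\section{Ending remarks and questions}

Normality cannot be dropped from Theorem~\ref{THMA}, even for complete domains.

\begin{example}
Let $k$ be a field of characteristic $p>0$, let $S=k[[x,y]]$ with maximal ideal $\n$, and let $R=k+\n^2$. Since $S$ is regular and module-finite over $R$, every proper ideal $I$ of $R$ satisfies $I^*=IS\cap R=IS$. Hence $(IJ)^*=IJS=I^*J^*$ for all proper ideals $I,J$. But $R$ is not normal, so it is not weakly F-regular.
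\end{example}

The case excluded from Theorem~\ref{THMB} contains more than integral closure on a rational singularity. For instance, on a two-dimensional regular local ring, contraction from the blow-up of the maximal ideal is a nontrivial closure operation for which products of closed ideals are closed \cite[Theorem~7.2]{Lipman}. Our arguments show that such an operation has no formal test element, but they do not describe it further.

\begin{question}
Let $R$ be a two-dimensional analytically normal local domain, and let $\cl$ be a closure operation contained in integral closure such that products of closed ideals are closed. Is there a family of proper birational maps $Y\to\operatorname{Spec}R$ with $\HH^1(Y,\mathcal O_Y)=0$ such that the closed ideals are exactly those contracted from every member of the family?
\end{question}

The ideals $I$ in Theorem~\ref{THMB} may need many generators. For products this can be avoided, by Theorem~\ref{thm parameter}. For squares, parameter ideals are not enough \cite[Remark~4.4]{DS}.

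\begin{question}
In Theorem~\ref{THMA}(2), is it enough to consider ideals $I$ whose number of generators is bounded in terms of $\dim R$?
\end{question}

\begin{thebibliography}{Hun87}

\bibitem[And18]{Andre} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[Cut90]{Cutkosky} S.~D. Cutkosky, \emph{A new characterization of rational surface singularities}, Invent. Math. \textbf{102} (1990), 157--177.

\bibitem[DS24]{DS} A.~De~Stefani and I.~Smirnov, \emph{Tight closure of products and F-rational singularities}, arXiv:2411.03167.

\bibitem[Eps12]{Epstein} N.~Epstein, \emph{A guide to closure operations in commutative algebra}, Progress in commutative algebra 2, de Gruyter, 2012, 1--37.

\bibitem[Fle77]{Flenner} H.~Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann. \textbf{229} (1977), 97--111.

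\bibitem[Hoc77]{Hochster77} M.~Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. \textbf{231} (1977), 463--488.

\bibitem[Hoc94]{Solid} M.~Hochster, \emph{Solid closure}, Contemp. Math. \textbf{159} (1994), 103--172.

\bibitem[HH94]{HH94} M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[HY22]{HY} M.~Hochster and Y.~Yao, \emph{F-rational signature and drops in the Hilbert--Kunz multiplicity}, Algebra Number Theory \textbf{16} (2022), 1777--1809.

\bibitem[Hun86]{Huneke86} C.~Huneke, \emph{The primary components of and integral closures of ideals in $3$-dimensional regular local rings}, Math. Ann. \textbf{275} (1986), 617--635.

\bibitem[Hun87]{Huneke87} C.~Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.

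\bibitem[HS06]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[Ito88]{Itoh} S.~Itoh, \emph{Integral closures of ideals generated by regular sequences}, J. Algebra \textbf{117} (1988), 390--401.

\bibitem[Lip69]{Lipman} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 195--279.

\bibitem[PT18]{PT} T.~Polstra and K.~Tucker, \emph{$F$-signature and Hilbert--Kunz multiplicity: a combined approach and comparison}, Algebra Number Theory \textbf{12} (2018), 61--97.

\bibitem[Sch82]{Schwartau} P.~Schwartau, \emph{Liaison addition and monomial ideals}, Ph.D. thesis, Brandeis University, 1982.

\bibitem[Tri94]{Trivedi} V.~Trivedi, \emph{A local Bertini theorem}, Comm. Algebra \textbf{22} (1994), 823--827; erratum, ibid. \textbf{25} (1997), 1685--1686.

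\bibitem[Wat91]{Watanabe} K.-i. Watanabe, \emph{$F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra \textbf{71} (1991), 341--350.

\bibitem[Wil95]{Williams} L.~J. Williams, \emph{Uniform stability of kernels of Koszul cohomology indexed by the Frobenius endomorphism}, J. Algebra \textbf{172} (1995), 721--743.

\bibitem[ZS60]{ZS} O.~Zariski and P.~Samuel, \emph{Commutative algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
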